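\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Dinj}{\Delta_{\mathrm{inj}}}
\DeclareMathOperator{\PSh}{\mathbf{PSh}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Strongly flat covers of monoid actions: existence and uniqueness}
\author{Claude}
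\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N$ be a monoid, and $\PSh(N)$ the topos of right $N$-sets. We determine when every left $N$-set has a strongly flat cover in the sense of Enochs, solving a problem of Bailey and Renshaw. This happens if and only if $\PSh(N)$ has only a set of points, and if and only if $N$ contains no faithful semi-simplicial object. When it fails, an $N$-set without a cover is produced by a (pure, complete spread) factorization. We deduce that the property passes to submonoids, holds for all matrix monoids over a field, and fails for some commutative monoids. We also find the optimal bound on the size of the points. We end by showing that strongly flat covers in the coessential sense are not unique, answering a question of Mahmoudi and Renshaw.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

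Every module over a ring has a flat cover, as conjectured by Enochs and proved in \cite{BEE}. Flat modules are the directed colimits of finitely generated free modules, and the actions of a monoid $N$ with the corresponding property are called \textit{strongly flat} \cite{stenstrom}. For these, the analogue of Enochs' conjecture depends on $N$. Bailey and Renshaw \cite{BR-covers} proved that strongly flat covers exist whenever the connected strongly flat $N$-sets are bounded in size, while Kruml \cite{kruml} found a monoid for which the one-element $N$-set has no such cover. In \cite[\S3]{BR-note}, Bailey and Renshaw pose the problem of finding necessary and sufficient conditions on $N$ for all strongly flat covers to exist. Cox \cite{cox} takes up the problem and characterizes the cofibrant generation of some related classes of monomorphisms, but leaves the problem itself open. In this article we solve it.

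We use the language of Hemelaer and Rogers \cite{HR}, who translate between geometric morphisms $\PSh(M) \to \PSh(N)$ and sets with compatible actions of $N$ and $M$, and who compute the (pure, complete spread) factorization in these terms. In their dictionary, a connected strongly flat left $N$-set is a point of $\PSh(N)$, and an arbitrary left $N$-set $X$ is a complete spread over $\PSh(N)$. The existence of a cover of $X$ then becomes a question about the points of this complete spread. One way to obtain an $N$-set without a cover is to look for a geometric morphism into $\PSh(N)$ from a topos with many points, and take its complete spread part.

It turns out that a single domain topos is enough. A \textit{semi-simplicial object} in $N$ is a family of elements $d^n_i \in N$, for $n \geq 1$ and $0 \leq i \leq n$, such that
\begin{equation} \label{eq:identities}
d^n_i \, d^{n+1}_j = d^n_{j-1} \, d^{n+1}_i \qquad (0 \leq i < j \leq n+1).
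\end{equation}
It is \textit{faithful} if for each $n \geq 1$ the $n+1$ products
\begin{equation} \label{eq:vertices}
v^n_k = d^1_1 \, d^2_2 \cdots d^{n-k}_{n-k} \; d^{n-k+1}_0 \cdots d^n_0 \qquad (0 \leq k \leq n)
\end{equation}
are pairwise distinct. Our main result, Theorem \ref{thm:main}, says that \textit{every left $N$-set has a strongly flat cover if and only if $N$ contains no faithful semi-simplicial object}. It also shows that the sufficient condition of Bailey and Renshaw is necessary, and that every counterexample is obtained from Kruml's by way of a geometric morphism.

The criterion has consequences that are not visible from the definition of a cover. The existence of strongly flat covers is inherited by submonoids and by finite products, and it can be tested on countable submonoids. It holds for every monoid of matrices over a field and for every finitely generated commutative monoid, but not for every commutative monoid. If it holds and $|N| \leq \lambda$ with $\lambda$ infinite, then all connected strongly flat $N$-sets have cardinality below $\beth_{\lambda^+}$, and this bound cannot be lowered. The criterion cannot be replaced by a first-order one, or even by a Borel condition on countable monoids.

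A second notion of cover, based on coessential epimorphisms, was studied by Mahmoudi and Renshaw \cite{MR}, who asked whether strongly flat covers of this kind are unique. Two counterexamples were proposed, but both were refuted in \cite{BR-note}, where the question is left open. We give a countable monoid for which the one-element set has continuum many such covers, pairwise non-isomorphic.

Several ingredients are due to others. The colimits over finite subsets of a linear order that we use generalize those in Kruml's example, see \cite{kruml} and \cite[\S3]{BR-note}. The way we apply the Erd\H{o}s--Rado theorem, and the idea of the example showing that our bound is optimal, are Morley's \cite{morley}. Makkai and Par\'e \cite[\S3.4]{MP} use Morley's method to obtain faithful functors from linear orders to large accessible categories; we need a version with values in $N$ itself. Finally, the $N$-set of congruences in Section \ref{sec:covers} is Hora's local state classifier, see \cite{hora}.

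\subsection*{Overview}

Section \ref{sec:bg} fixes terminology and restates the covering problem in terms of complete spreads. In Section \ref{sec:points} we determine when $\PSh(N)$ has a proper class of points, first using essential geometric morphisms and then using general ones. Section \ref{sec:covers} contains the construction of $N$-sets without covers and the main theorem. We compare various classes of monoids in Section \ref{sec:compare}, where we also show that the theorem is optimal. Coessential covers are treated in Section \ref{sec:coessential}.

\section{Background}
\label{sec:bg}

We work in ZFC. We view a monoid $N$ as a category with one object, so that left $N$-sets are functors $N \to \Set$. To keep the conventions of \cite{HR}, we consider covers of \textit{left} $N$-sets. The papers \cite{BR-covers,BR-note,cox,MR} use right actions, and one passes between the two settings by replacing $N$ with $N\op$.

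\subsection{Flat and Strongly Flat Actions}

\begin{definition}
A left $N$-set $A$ is \textbf{flat} if
\begin{enumerate}[label=(F\arabic*)]
\item $A$ is non-empty;
\item any two elements of $A$ lie in $Na$ for some $a \in A$;
\item whenever $sa = s'a$ with $s,s' \in N$ and $a \in A$, there are $p \in N$ and $b \in A$ with $a = pb$ and $sp = s'p$.
\end{enumerate}
It is \textbf{strongly flat} if it is a coproduct of flat left $N$-sets.
\end{definition}

This is flatness in the sense of topos theory: it says that $- \otimes_N A$ preserves finite limits. In semigroup theory the word usually refers to preservation of monomorphisms, a weaker property that we shall not consider. Our strongly flat $N$-sets are the usual ones, defined by Stenstr\"om's conditions (P) and (E) \cite{stenstrom}. Indeed, (E) is (F3), while (P) follows from (F2) and (F3) and implies (F2) on each connected component.

The left $N$-set $N$ is flat. Directed colimits of flat $N$-sets are flat, since each condition involves only finitely many elements and equations.

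Following \cite{HR}, an \textbf{$[N,M)$-set} is a flat left $N$-set with a right action of a monoid $M$ that commutes with the action of $N$. We use the following form of Diaconescu's theorem.

\begin{theorem}[{\cite[\S2.2]{HR}}] \label{thm:bisets}
The category of geometric morphisms $\PSh(M) \to \PSh(N)$ is equivalent to the category of $[N,M)$-sets, and composition of geometric morphisms corresponds to the tensor product. In particular, the points of $\PSh(N)$ are the flat left $N$-sets, and the geometric morphism given by an $[N,M)$-set $A$ sends a point $B$ of $\PSh(M)$ to the point $A \otimes_M B$.
\end{theorem}

We say that $\PSh(N)$ has \textbf{only a set of points} if the flat left $N$-sets form a set up to isomorphism. Equivalently, their cardinalities are bounded.

\subsection{Covers and Precovers}

\begin{definition}
Let $X$ be a left $N$-set. A homomorphism $g : B \to X$ with $B$ strongly flat is a \textbf{strongly flat precover} if every homomorphism from a strongly flat left $N$-set to $X$ factors through $g$. It is a \textbf{strongly flat cover} if moreover every endomorphism $h$ of $B$ with $gh = g$ is an automorphism. We say that $N$ \textbf{has strongly flat covers} if every left $N$-set has a strongly flat cover.
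\end{definition}

\begin{theorem}[{\cite[Theorem 4.11]{BR-covers}}] \label{thm:precover-cover}
If every left $N$-set has a strongly flat precover, then $N$ has strongly flat covers.
\end{theorem}

\subsection{Complete Spreads}
\label{ssec:spreads}

For a left $N$-set $X$, the category of elements $\int^N X$ has the elements of $X$ as objects, and a morphism $x \to sx$ for each $x \in X$ and $s \in N$. The projection to $N$ is a discrete opfibration, and the induced geometric morphism $\PSh(\int^N X) \to \PSh(N)$ is the \textbf{complete spread} associated to $X$. Recall that a set of objects of a category is \textbf{weakly terminal} if every object admits a morphism to one of them.

\begin{lemma} \label{lem:weakly-terminal}
A left $N$-set $X$ has a strongly flat precover if and only if the category of points of $\PSh(\int^N X)$ has a weakly terminal set. In particular, if $\PSh(N)$ has only a set of points, then $N$ has strongly flat covers.
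\end{lemma}
\begin{proof}
A functor $\int^N X \to \Set$ is the same thing as a left $N$-set $A$ with a homomorphism to $X$, and its category of elements is $\int^N A$. Conditions (F1)--(F3) say that this category is cofiltered. So the points of $\PSh(\int^N X)$ are the flat left $N$-sets over $X$. Since flat $N$-sets are connected, the components of a precover form a weakly terminal set. Conversely, the coproduct of a weakly terminal set is a precover.

If $\PSh(N)$ has only a set of points, then so does $\PSh(\int^N X)$ for every $X$, and Theorem \ref{thm:precover-cover} applies.
\end{proof}

The last statement is the sufficient condition from \cite{BR-covers} mentioned in the introduction.

Now let $D : \Ccal \to N$ be a functor from a small category. Let $X_D$ be the left $N$-set with a generator $e_C$ for each object $C$, and a relation $D(f)e_C = e_{C'}$ for each morphism $f : C \to C'$. This is the left Kan extension along $D$ of the terminal functor $\Ccal \to \Set$. By \cite[\S5.1]{HR}, which builds on \cite{SW} and \cite{BF}, the (pure, complete spread) factorization of the essential geometric morphism induced by $D$ is
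\begin{equation} \label{eq:factorization}
\PSh(\Ccal) \xrightarrow{\ \text{pure}\ } \PSh\Big(\int^N X_D\Big) \xrightarrow{\ \text{complete spread}\ } \PSh(N),
\end{equation}
where the pure part is induced by $C \mapsto e_C$.

\section{Toposes of monoid actions with a proper class of points}
\label{sec:points}

We begin by expressing the existence of a large flat $N$-set in terms of elements of $N$. Throughout, the letters $F,G,H$ denote non-empty finite sets unless stated otherwise.

\begin{definition}
Let $I$ be a non-empty set. An \textbf{$I$-system} in $N$ is a family of elements $t_{F,G} \in N$, for $F \subseteq G \subseteq I$, such that $t_{F,F} = 1$ and $t_{F,G}\,t_{G,H} = t_{F,H}$. It is \textbf{separated} if $t_{\{i\},G} \neq t_{\{j\},G}$ whenever $i,j \in G$ are distinct.
\end{definition}

An $I$-system defines a directed diagram of copies of the left $N$-set $N$, whose transition maps are right multiplication by the $t_{F,G}$. The colimit $A(t)$ is flat. It is generated by elements $a_F$ satisfying $a_F = t_{F,G}\,a_G$, and
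\begin{equation} \label{eq:colimit}
s\,a_F = s'a_{F'} \quad\Longleftrightarrow\quad s\,t_{F,G} = s'\,t_{F',G} \ \text{ for some } G \supseteq F \cup F'.
\end{equation}
So the system is separated precisely when the elements $a_{\{i\}}$ are pairwise distinct.

\begin{lemma} \label{lem:systems}
There is a separated $I$-system in $N$ if and only if there is a flat left $N$-set with at least $|I|$ elements.
\end{lemma}
\begin{proof}
One direction has just been shown. For the other, suppose that $I$ is a subset of a flat left $N$-set $A$. By induction on $|G|$, we choose $b_G \in A$ and elements $t_{F,G}$ which satisfy the equations of a system and also $b_F = t_{F,G}\,b_G$. We put $t_{G,G} = 1$ for all $G$, and start with $b_{\{i\}} = i$.

Let $|G| \geq 2$. By (F2) there are $b \in A$ and $s_F \in N$ with $b_F = s_F b$ for all $F \subsetneq G$. For $F' \subseteq F \subsetneq G$ we have $t_{F',F}\,s_F\,b = s_{F'}\,b$. Applying (F3) to these finitely many equations in turn, we find $p \in N$ and $b_G \in A$ with $b = p\,b_G$ such that $t_{F',F}\,s_F\,p = s_{F'}\,p$ for all of them. We can then take $t_{F,G} = s_F\,p$.

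The resulting system is separated because $t_{\{i\},G}\,b_G = i$.
\end{proof}

\subsection{The essential case}

Let $\Dinj$ be the category of the linear orders $[n] = \{0,\dots,n\}$, for $n \geq 0$, and strictly increasing maps. It is generated by the maps $\delta^n_i : [n-1] \to [n]$ omitting the value $i$, subject to the relations $\delta^{n+1}_j \circ \delta^n_i = \delta^{n+1}_i \circ \delta^n_{j-1}$ for $i<j$.

\begin{definition}
A \textbf{semi-simplicial object} in $N$ is a functor $D : \Dinj\op \to N$. It is \textbf{faithful} if it is faithful as a functor.
\end{definition}

This agrees with the description in the introduction. We have $D(\iota' \circ \iota) = D(\iota)D(\iota')$, so $D$ amounts to a family $d^n_i = D(\delta^n_i)$ satisfying \eqref{eq:identities}. The element $v^n_k$ of \eqref{eq:vertices} is the image of the map $[0] \to [n]$ with value $k$. If $\iota,\iota' : [m] \to [n]$ satisfy $D(\iota) = D(\iota')$, then multiplying on the left by $v^m_k$ gives $v^n_{\iota(k)} = v^n_{\iota'(k)}$ for every $k$. Hence $D$ is faithful if and only if $v^n_0,\dots,v^n_n$ are distinct for each $n$.

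We shall often use the case $j=i+1$ of \eqref{eq:identities}, which reads
\begin{equation} \label{eq:noncancel}
d^n_i\,d^{n+1}_{i+1} = d^n_i\,d^{n+1}_i.
\end{equation}
It shows that in a faithful semi-simplicial object, no $d^n_i$ is left cancellable.

A semi-simplicial object $D$ induces an essential geometric morphism $\PSh(\Dinj\op) \to \PSh(N)$, which is localic exactly when $D$ is faithful \cite[\S3.1]{HR}. Each non-empty linear order $J$ gives a point of the domain, and its image in $\PSh(N)$ can be described as follows. For $F \subseteq G \subseteq J$, let $\iota_{F,G}$ be the morphism of $\Dinj$ which is isomorphic to the inclusion of $F$ in $G$. The elements $t_{F,G} = D(\iota_{F,G})$ form a $J$-system, and we write $A_D(J)$ for its colimit. If $D$ is faithful, then this system is separated, so $A_D(J)$ has at least $|J|$ elements.

We now show that all sufficiently large points give rise to this situation. We use the Erd\H{o}s--Rado theorem \cite{ER} in the following form. Let $\mu$ be an infinite cardinal, and put $\beth_0(\mu) = \mu$ and $\beth_{n+1}(\mu) = 2^{\beth_n(\mu)}$. If the $(n+1)$-element subsets of a set of cardinality $\beth_n(\mu)^+$ are coloured with at most $\mu$ colours, then there is a subset of cardinality $\mu^+$ all of whose $(n+1)$-element subsets have the same colour. The next lemma is Morley's argument \cite{morley}.

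\begin{lemma} \label{lem:morley}
Let $\lambda$ be an infinite cardinal and $\kappa = \beth_{\lambda^+}$. Let $c$ be a colouring of the non-empty finite subsets of $\kappa$ with at most $\lambda$ colours. Then there are colours $c_0,c_1,\dots$ with the following property: for each $n$ there is an infinite set $Z \subseteq \kappa$ such that, for all $m \leq n$, every $(m+1)$-element subset of $Z$ has colour $c_m$.
\end{lemma}
\begin{proof}
Given $c_0,\dots,c_{n-1}$, call $Z \subseteq \kappa$ \textit{$n$-good} if its $(m+1)$-element subsets have colour $c_m$ for all $m<n$. We choose the colours inductively so that there are $n$-good sets of every cardinality below $\kappa$. For $n=0$ there is nothing to choose.

Suppose that this holds for $n$. For each ordinal $\alpha$ with $\lambda \leq \alpha < \lambda^+$, take an $n$-good set of cardinality $\beth_{\alpha+n}^+$. Since $\beth_\alpha \geq \lambda$, it has a subset of cardinality $\beth_\alpha^+$ on whose $(n+1)$-element subsets $c$ is constant. Because $\lambda^+$ is regular and there are at most $\lambda$ colours, the same constant occurs for cofinally many $\alpha$. We take $c_n$ to be this constant.
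\end{proof}

\begin{proposition} \label{prop:essential}
Let $\lambda = |N| + \aleph_0$. Then the following are equivalent:
\begin{enumerate}
\item $\PSh(N)$ has a proper class of non-isomorphic points;
\item there is a flat left $N$-set of cardinality at least $\beth_{\lambda^+}$;
\item there is a faithful semi-simplicial object in $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1) \Rightarrow (2)$ is clear, and $(3) \Rightarrow (1)$ follows by considering $A_D(J)$ for large $J$.

$(2) \Rightarrow (3)$ By Lemma \ref{lem:systems} there is a separated $\kappa$-system $t$, with $\kappa = \beth_{\lambda^+}$. For $G = \{g_0 < \dots < g_n\} \subseteq \kappa$ with $n \geq 1$, put
\[ c(G) = \big( t_{G \setminus \{g_0\},G},\ \dots,\ t_{G \setminus \{g_n\},G} \big) \in N^{n+1}, \]
and give all singletons one further colour. This uses at most $\lambda$ colours. Apply Lemma \ref{lem:morley}, and write $c_n = (d^n_0,\dots,d^n_n)$ for $n \geq 1$.

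Fix $n$, take $Z$ as in the lemma, and let $G = \{g_0 < \dots < g_n\} \subseteq Z$. Suppose that $F$ is obtained from $G$ by successively deleting the elements in positions $i_n, i_{n-1},\dots,i_m$, where each position refers to the set remaining at that stage. The equations of a system then give
\[ t_{F,G} = d^m_{i_m} \cdots d^{n-1}_{i_{n-1}}\, d^n_{i_n}. \]
Deleting two elements in either order, and letting $n$ vary, we obtain all the identities \eqref{eq:identities}. Deleting all elements except $g_k$, we obtain $v^n_k = t_{\{g_k\},G}$. These elements are distinct because $t$ is separated.
\end{proof}

\subsection{The general case}

If we allow geometric morphisms that are not essential, then $\Dinj\op$ can be replaced by a monoid. Let $K$ be the monoid of strictly increasing maps $\Nbb \to \Nbb$ with cofinite image, with multiplication $kk' = k' \circ k$. Write $\partial_i \in K$ for the map omitting only the value $i$. Up to the change of side, $K$ is the monoid of Kruml's example. It contains a faithful semi-simplicial object $E$ with $E(\delta^n_i) = \partial_i$, obtained by extending $\iota : [m] \to [n]$ to $\Nbb$ by the rule $m+r \mapsto n+r$ for $r \geq 1$.

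\begin{proposition} \label{prop:general}
The conditions of Proposition \ref{prop:essential} hold if and only if there is an $[N,K)$-set $A$ on which $K$ acts by injections, and on which $\partial_0$ and $\partial_1$ act differently.
\end{proposition}
\begin{proof}
Suppose that $A$ is such an $[N,K)$-set, and take $y \in A$ with $y\partial_0 \neq y\partial_1$. For any non-empty linear order $J$, the left $N$-set $A \otimes_K A_E(J)$ is flat by Theorem \ref{thm:bisets}. It is a directed colimit of copies of $A$ along maps given by the action of $K$, and these are injective. For $i<j$ in $J$ we therefore have
\[ y \otimes a_{\{i\}} = y\partial_1 \otimes a_{\{i,j\}} \neq y\partial_0 \otimes a_{\{i,j\}} = y \otimes a_{\{j\}}. \]
So there are arbitrarily large flat left $N$-sets.

Conversely, let $D$ be a faithful semi-simplicial object in $N$. Give $J = \Nbb \times \Qbb$ the lexicographic order, and let $K$ act on the right by $(m,q)k = (k(m),q)$. This is an action by order embeddings, so $(s\,a_F)k = s\,a_{Fk}$ makes $A_D(J)$ into an $[N,K)$-set. For $F = \{(0,0)\}$, the elements $a_F\partial_0 = a_{\{(1,0)\}}$ and $a_F\partial_1 = a_F$ are distinct.

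It remains to show that each $k \in K$ acts injectively. Any two elements can be written as $s\,a_F$ and $s'a_F$ with the same $F$. If they have the same image under $k$, then by \eqref{eq:colimit} we have $sD(\iota) = s'D(\iota)$ for some $\iota$ with domain $[\,|F|-1\,]$. Since $J$ is dense without endpoints, $\iota = \iota_{F,G}$ for some $G \supseteq F$. Hence $s\,a_F = s'a_F$.
\end{proof}

\section{The existence of strongly flat covers}
\label{sec:covers}

A large point need not be an obstruction to covering a given $N$-set $X$, because it may map to a small point over $X$. We prevent this by choosing $X$ so that it records which elements are different.

\subsection{The $N$-set of left congruences}

Let $\Xi$ be the set of left congruences on $N$, with the left action
\[ x \cdot \rho = \{ (s,s') : (sx,s'x) \in \rho \}. \]
Every left $N$-set $A$ has a canonical homomorphism
\[ \xi_A : A \to \Xi, \qquad \xi_A(a) = \{ (s,s') : sa = s'a \}. \]
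For a strongly flat $N$-set, this is the smallest homomorphism to $\Xi$.

\begin{lemma} \label{lem:smallest}
Let $B$ be strongly flat and let $g : B \to \Xi$ be any homomorphism. Then $\xi_B(b) \subseteq g(b)$ for all $b \in B$.
\end{lemma}
\begin{proof}
Suppose that $sb = s'b$. By (F3) we can write $b = pb'$ with $sp = s'p$. Since $g(b')$ is reflexive, it contains $(sp,s'p)$. So $(s,s') \in p \cdot g(b') = g(b)$.
\end{proof}

\begin{proposition} \label{prop:xi}
If $g : B \to \Xi$ is a strongly flat precover, then every flat left $N$-set embeds in $B$. In particular, $\PSh(N)$ then has only a set of points.
\end{proposition}
\begin{proof}
Let $A$ be flat, and choose $h : A \to B$ with $gh = \xi_A$. By (F2), any two elements of $A$ have the form $sa$ and $s'a$. If $h(sa) = h(s'a)$, then Lemma \ref{lem:smallest} gives $(s,s') \in g(h(a)) = \xi_A(a)$. So $sa = s'a$.
\end{proof}

\subsection{The complete spread of a semi-simplicial object}

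For a semi-simplicial object $D$, the left $N$-set in the factorization \eqref{eq:factorization} is
\[ X_D = \big\langle\, e_0,e_1,e_2,\dots \ :\ d^n_i\,e_n = e_{n-1} \ \ (n \geq 1,\ 0 \leq i \leq n) \,\big\rangle. \]
The pure part sends the point given by a linear order $J$ to the homomorphism
\[ q_J : A_D(J) \to X_D, \qquad a_F \mapsto e_{|F|-1}. \]

\begin{proposition} \label{prop:XD}
If $D$ is faithful, then $X_D$ has no strongly flat precover.
\end{proposition}
\begin{proof}
We first construct a homomorphism $r : X_D \to \Xi$. Let $A = A_D(\Qbb)$, and let $F \subseteq \Qbb$ have $m+1$ elements. Every morphism of $\Dinj$ with domain $[m]$ is of the form $\iota_{F,G}$, so by \eqref{eq:colimit},
\[ \xi_A(a_F) = \{ (s,s') : sD(\iota) = s'D(\iota) \text{ for some } \iota \text{ with domain } [m] \}. \]
This congruence depends only on $m$, and we denote it by $\rho_m$. Because $\xi_A$ is a homomorphism, $d^n_i \cdot \rho_n = \rho_{n-1}$ for all $n$ and $i$. So we can define $r$ by $r(e_m) = \rho_m$. Moreover, $(d^1_0,d^1_1) \notin \rho_1$, since $D$ is faithful and therefore
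\[ d^1_0\,a_{\{0,1\}} = a_{\{1\}} \neq a_{\{0\}} = d^1_1\,a_{\{0,1\}}. \]

Now suppose that $g : B \to X_D$ is a strongly flat precover. Take a linear order $J$ with $|J| > |B|$, and choose $h : A_D(J) \to B$ with $gh = q_J$. For $i<j$ in $J$, the element $b = h(a_{\{i,j\}})$ satisfies $rg(b) = \rho_1$. Lemma \ref{lem:smallest}, applied to $rg$, shows that $d^1_1\,b \neq d^1_0\,b$. This says that $h(a_{\{i\}}) \neq h(a_{\{j\}})$. So $J$ injects into $B$, a contradiction.
\end{proof}

Putting these results together, we obtain the characterization.

\begin{theorem} \label{thm:main}
Let $N$ be a monoid and $\lambda = |N| + \aleph_0$. Then the following are equivalent:
\begin{enumerate}
\item every left $N$-set has a strongly flat cover;
\item the left $N$-set $\Xi$ has a strongly flat precover;
\item every countably generated left $N$-set has a strongly flat precover;
\item $\PSh(N)$ has only a set of points;
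\item every connected strongly flat left $N$-set has cardinality less than $\beth_{\lambda^+}$;
\item there is no faithful semi-simplicial object in $N$;
\item on every $[N,K)$-set on which $K$ acts by injections, $\partial_0$ and $\partial_1$ act in the same way.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (4)--(7) are equivalent by Propositions \ref{prop:essential} and \ref{prop:general}, and (4) implies (1) by Lemma \ref{lem:weakly-terminal}. Clearly (1) implies (2) and (3). Finally, (2) implies (4) by Proposition \ref{prop:xi}, and (3) implies (6) by Proposition \ref{prop:XD}.
\end{proof}

\begin{remark}
Cox \cite[\S1]{cox} shows that the inclusions $A \to A \sqcup B$ with $B$ strongly flat form a cofibrantly generated class if and only if the connected strongly flat $N$-sets are bounded in size. By Theorem \ref{thm:main}, this cofibrant generation is equivalent to the existence of strongly flat covers.
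\end{remark}

\section{Comparing classes of monoids}
\label{sec:compare}

\subsection{Closure properties and examples}

\begin{corollary} \label{cor:closure}
Let $M$ and $N$ be monoids.
\begin{enumerate}
\item If $N$ has strongly flat covers and there is an injective semigroup homomorphism $M \to N$, then $M$ has strongly flat covers.
\item If all countable submonoids of $N$ have strongly flat covers, then so does $N$.
\item If $M$ and $N$ have strongly flat covers, then so does $M \times N$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two statements follow from Theorem \ref{thm:main}, because \eqref{eq:identities} and \eqref{eq:vertices} involve only non-empty products of countably many elements.

For the third, let $D = (D_1,D_2)$ be a semi-simplicial object in $M \times N$. Neither component is faithful, so each identifies two maps $[0] \to [n]$ for some $n$. Hence for $l = 1,2$ there is a finite set $G_l \subseteq \Qbb$ containing $0$ and $1$ with $D_l(\iota_{\{0\},G_l}) = D_l(\iota_{\{1\},G_l})$. Both equations remain true when $G_l$ is replaced by $G_1 \cup G_2$, so $D$ is not faithful.
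\end{proof}

By \eqref{eq:noncancel}, left cancellative monoids have strongly flat covers, as was known from \cite{BR-covers}. On the other hand, $K$ embeds in the monoid of all self-maps of an infinite set, for either order of composition, so these monoids do not. We now consider two further classes.

\begin{proposition} \label{prop:positive}
Monoids of $k \times k$ matrices over a field, and finitely generated commutative monoids, have strongly flat covers.
\end{proposition}
\begin{proof}
Let $D$ be a semi-simplicial object in a monoid of $k \times k$ matrices over $\Fbb$, and let $J$ be a linear order with $|J| > |\Fbb| + \aleph_0$. Form the directed colimit $V$ of copies of the space of row vectors $\Fbb^k$, indexed by the non-empty finite subsets of $J$, along right multiplication by $D(\iota_{F,G})$. Then $\dim V \leq k$, so there are fewer than $|J|$ linear maps $\Fbb^k \to V$. The maps indexed by $\{i\}$ and $\{j\}$ therefore agree for some $i \neq j$. Since $\Fbb^k$ has a finite basis, they already agree at some stage $G$. So $D(\iota_{\{i\},G}) = D(\iota_{\{j\},G})$, and $D$ is not faithful.

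Next, let $D$ be a semi-simplicial object in a finitely generated commutative monoid, and write each $d^n_i$ as a product of generators. Choose $n$ so large that every generator occurring in $d^n_0$ occurs in some $d^m_i$ for infinitely many $m$. Assigning a different level $m \geq n+2$ to each factor of $d^n_0$, we see that $d^n_0$ divides a product
\[ d^{n+2}_{i_{n+2}}\, d^{n+3}_{i_{n+3}} \cdots d^{l}_{i_{l}} = D(\iota), \qquad \iota : [n+1] \to [l]. \]
By \eqref{eq:noncancel} and commutativity, $d^{n+1}_0 D(\iota) = d^{n+1}_1 D(\iota)$. Since $\iota \circ \delta^{n+1}_0 \neq \iota \circ \delta^{n+1}_1$, again $D$ is not faithful.
\end{proof}

Finite generation cannot be omitted here.

\begin{example} \label{eg:commutative}
Let $N$ be the commutative monoid presented by generators $d^n_i$ and the relations \eqref{eq:identities}. Consider the monomials which contain exactly one generator of each level $1,\dots,n$, and no other generators. Such a monomial can be written uniquely as $d^1_{i_1} \cdots d^n_{i_n}$, and so determines a map $\delta^n_{i_n} \circ \dots \circ \delta^1_{i_1} : [0] \to [n]$. Applying a defining relation gives a monomial of the same kind, which determines the same map. It follows that $v^n_0,\dots,v^n_n$ are distinct in $N$. So $N$ is a countable commutative monoid that does not have strongly flat covers. Being commutative, it contains no copy of $K$.
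\end{example}

\subsection{The size of the points}

For the remaining examples it is convenient to start from a small category $\Ccal$. Let $\Ccal^+$ be the monoid consisting of the morphisms of $\Ccal$, a new zero $0$ and a new identity $1$. The product $fg$ of two morphisms is $g \circ f$ if this is defined, and $0$ otherwise.

\begin{lemma} \label{lem:plus}
The monoid $\Ccal^+$ has strongly flat covers if and only if there is no faithful functor $\Dinj \to \Ccal$.
\end{lemma}
\begin{proof}
The images of the $\delta^n_i$ under a faithful functor $\Dinj \to \Ccal$ form a faithful semi-simplicial object in $\Ccal^+$.

Conversely, let $D$ be a faithful semi-simplicial object in $\Ccal^+$. By \eqref{eq:noncancel}, no $d^n_i$ equals $1$. Further, $D$ never takes the value $0$: if $D(\iota) = 0$ for $\iota : [m] \to [n]$, then $D$ identifies the distinct maps $\delta^{n+1}_0 \circ \iota$ and $\delta^{n+1}_{n+1} \circ \iota$. So each $d^n_i$ is a morphism of $\Ccal$, and the codomain of every $d^n_i$ is the domain of every $d^{n+1}_j$. The morphisms $d^1_0$ and $d^1_1$ also have the same domain, since $d^1_0\,d^2_2 = d^1_1\,d^2_0 \neq 0$. Hence $\delta^n_i \mapsto d^n_i$ defines a functor $\Dinj \to \Ccal$, which is faithful because $D$ is. Now apply Theorem \ref{thm:main}.
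\end{proof}

\begin{proposition} \label{prop:sharp}
Let $\lambda$ be an infinite cardinal and $\mu < \beth_{\lambda^+}$. Then there is a monoid $N$ with $|N| \leq \lambda$ which has strongly flat covers, and which has a flat left $N$-set of cardinality at least $\mu$.
\end{proposition}
\begin{proof}
Choose an infinite ordinal $\alpha < \lambda^+$ with $|V_\alpha| \geq \mu$, where $V_\alpha$ is the set of all sets of rank less than $\alpha$. This is possible because $|V_{\omega+\gamma}| = \beth_\gamma$. By a \textit{ranked graph} we mean a set $Q$ with a binary relation $\prec$ and a function $\rk : Q \to \alpha$ such that
\begin{itemize}
\item $x \prec y$ implies $\rk x < \rk y$;
\item distinct elements of the same rank have different sets of $\prec$-predecessors.
\end{itemize}
An \textit{embedding} is an injection that preserves rank and that preserves and reflects $\prec$. Directed colimits of ranked graphs along embeddings are ranked graphs. By induction on $\beta$, a ranked graph has at most $\beth_\beta$ elements of rank less than $\beta$, so it has at most $\beth_\alpha$ elements in total. Let $\Ccal$ be a skeleton of the category of finite ranked graphs and embeddings, and put $N = \Ccal^+$. Then $|N| \leq \lambda$.

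Suppose that $C : \Dinj \to \Ccal$ is a faithful functor. Take a linear order $J$ with $|J| > \beth_\alpha$, and let $Q$ be the colimit of the embeddings $C(\iota_{F,G})$ for $F \subseteq G \subseteq J$. The singletons of $J$ give pairwise distinct maps from the finite set $C([0])$ to the ranked graph $Q$. But there are at most $\beth_\alpha$ such maps. So no such functor exists, and $N$ has strongly flat covers by Lemma \ref{lem:plus}.

To construct a large flat $N$-set, equip $V_\alpha$ with the membership relation and the usual rank. We claim that every non-empty finite $F \subseteq V_\alpha$ is contained in a finite subset which is a ranked graph and has the same maximal rank $\beta$. We use induction on $\beta$. For each pair of distinct elements of $F$ of rank $\beta$, add an element of their symmetric difference, which has rank less than $\beta$. Then enlarge the set of all elements of rank less than $\beta$ obtained so far, if there are any, using the induction hypothesis. This proves the claim.

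By induction on $|F|$, we can therefore choose finite ranked graphs $P_F \subseteq V_\alpha$ such that $P_{\{i\}} = \{i\}$, and $P_F \subseteq P_G$ whenever $F \subseteq G$. Fix an isomorphism of each $P_F$ with an object of $\Ccal$. For $F \subsetneq G$, let $t_{F,G}$ be the morphism of $\Ccal$ corresponding to the inclusion $P_F \subseteq P_G$, and put $t_{F,F} = 1$. This is a $V_\alpha$-system in $N$. It is separated, since $t_{\{i\},G}$ and $t_{\{j\},G}$ have different images for $i \neq j$. We conclude by Lemma \ref{lem:systems}.
\end{proof}

\subsection{The form of the criterion}

Condition (6) of Theorem \ref{thm:main} quantifies over infinite families of elements. We show that this is unavoidable. The monoid structures on $\Nbb$ form a Borel subset of the Polish space $\Nbb^{\Nbb \times \Nbb}$ of multiplication tables. Recall that the well-founded trees on $\Nbb$ do not form a Borel set \cite[Theorem 27.1]{kechris}.

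\begin{proposition} \label{prop:borel}
The set of monoid structures on $\Nbb$ that have strongly flat covers is coanalytic but not Borel. In particular, the class of monoids with strongly flat covers cannot be axiomatized by a first-order theory, or by a sentence of $L_{\omega_1\omega}$.
\end{proposition}
\begin{proof}
The set is coanalytic by Theorem \ref{thm:main}(6). For a tree $T$ of finite sequences of natural numbers, let $\Ccal_T$ be the following category. Its objects are the nodes of $T$. The morphisms $\sigma \to \tau$ are the morphisms $[\,|\sigma|\,] \to [\,|\tau|\,]$ of $\Dinj$ if $\sigma$ is an initial segment of $\tau$, and there are none otherwise.

An infinite branch of $T$ gives a faithful functor $\Dinj \to \Ccal_T$. Conversely, a faithful functor gives a nested sequence of nodes. Consecutive nodes are distinct, because each object of $\Ccal_T$ has only one endomorphism. By Lemma \ref{lem:plus}, the monoid $\Ccal_T^+$ has strongly flat covers if and only if $T$ is well-founded.

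Fix an enumeration of the monoid associated to the full tree. For infinite $T$, it induces an enumeration of the submonoid $\Ccal_T^+$, and the resulting multiplication table is a Borel function of $T$. There are only countably many finite trees, so the first statement follows. The second follows because the models on $\Nbb$ of a sentence of $L_{\omega_1\omega}$ form a Borel set.
\end{proof}

\section{Application: coessential covers}
\label{sec:coessential}

Recall from \cite{MR} that a surjective homomorphism $B \to X$ is \textbf{coessential} if no proper sub-$N$-set of $B$ maps onto $X$. If moreover $B$ is strongly flat, we call it a \textbf{coessential strongly flat cover}. The covers of the previous sections are unique up to isomorphism as a direct consequence of their definition. For coessential ones, uniqueness is the question of Mahmoudi and Renshaw discussed in \cite{BR-note}.

A map $B \to 1$ is coessential precisely when $B$ is non-empty and $Nb = B$ for every $b \in B$. So by Theorem \ref{thm:bisets}, the coessential strongly flat covers of $1$ are the points of $\PSh(N)$ on which $N$ acts transitively. We find many such points among the orbits of an action on Cantor space.

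For a finite binary word $u$, write $U_u \subseteq \{0,1\}^\Nbb$ for the set of sequences beginning with $u$. Let $N$ be the set of injective maps $f : \{0,1\}^\Nbb \to \{0,1\}^\Nbb$ which locally replace one prefix by another. This means that every sequence has a prefix $u$ for which there is a word $w$ with $f(uz) = wz$ for all $z$. Then $N$ is a monoid under the multiplication $ff' = f \circ f'$, a submonoid of the Thompson--Higman monoid studied by Birget \cite{birget}. It is countable by compactness.

For non-empty words $u$ and $w$, define $p_{u,w} \in N$ by
\[ p_{u,w}(uz) = wz, \qquad p_{u,w}(y) = \bar{w}y \quad \text{for } y \notin U_u, \]
where $\bar{w}$ is $w$ with its last letter changed. The image of $p_{u,w}$ lies in $U_{w^-}$, where $w^-$ is $w$ with its last letter deleted.

\begin{theorem} \label{thm:nonunique}
For this countable monoid $N$, the one-element left $N$-set has $2^{\aleph_0}$ pairwise non-isomorphic coessential strongly flat covers.
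\end{theorem}
\begin{proof}
Let $x$ be a sequence that is not eventually periodic, and let $A_x$ be the set of sequences that have a tail in common with $x$. Then $N$ acts on $A_x$ by evaluation. Any $y,y' \in A_x$ can be written as $y = uz$ and $y' = wz$ with $u,w$ non-empty, and then $p_{u,w}(y) = y'$. So $Ny = A_x$ for all $y \in A_x$. This shows that $A_x \to 1$ is coessential, and that (F1) and (F2) hold.

To verify (F3), suppose that $f(y) = f'(y)$ with $y \in A_x$. Choose a prefix $u$ of $y$ and words $w,w'$ such that $f(uz) = wz$ and $f'(uz) = w'z$ for all $z$. Writing $y = uz_0$, we have $wz_0 = w'z_0$. If $w$ and $w'$ had different lengths, then $z_0$ would be periodic. So $w = w'$, and $f$ agrees with $f'$ on $U_u$. Let $u'$ be the prefix of $y$ that is one letter longer than $u$, and put $p = p_{u',u'}$. Then $p(y) = y$, and $fp = f'p$ because the image of $p$ lies in $U_u$. Hence $A_x$ is flat.

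Now let $h : A_x \to A_{x'}$ be a homomorphism. For every non-empty prefix $u$ of $x$, the map $p_{u,u}$ fixes $x$. It therefore fixes $h(x)$, so $h(x) \in U_{u^-}$. As $u$ was arbitrary, $h(x) = x$, and thus $A_x = A_{x'}$. Each $A_x$ is countable, and there are $2^{\aleph_0}$ sequences that are not eventually periodic. So we obtain $2^{\aleph_0}$ pairwise non-isomorphic covers.
\end{proof}

\begin{remark}
No countable monoid has more such covers, since each of them is cyclic and hence determined by a left congruence. Note also that the monoid in Theorem \ref{thm:nonunique} is left cancellative, so it satisfies the conditions of Theorem \ref{thm:main}. Uniqueness of coessential covers can thus fail even when all covers in the sense of Enochs exist.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR-covers}
A.~Bailey and J.~H.~Renshaw, \emph{Covers of acts over monoids and pure epimorphisms}, Proc. Edinb. Math. Soc. \textbf{57} (2014), 589--617.

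\bibitem{BR-note}
A.~Bailey and J.~H.~Renshaw, \emph{A short note on strongly flat covers of acts over monoids}, Semigroup Forum \textbf{93} (2016); arXiv:1310.0742.

\bibitem{BEE}
L.~Bican, R.~El~Bashir and E.~Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{birget}
J.-C.~Birget, \emph{Monoid generalizations of the Richard Thompson groups}, J. Pure Appl. Algebra \textbf{213} (2009), 264--278.

\bibitem{BF}
M.~Bunge and J.~Funk, \emph{Singular coverings of toposes}, Lecture Notes in Mathematics, vol.~1890, Springer, 2006.

\bibitem{cox}
S.~Cox, \emph{The flat cover conjecture for monoid acts}, J. Lond. Math. Soc. (2) \textbf{112} (2025), no.~6, e70404; arXiv:2507.04155.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{HR}
J.~Hemelaer and M.~Rogers, \emph{Geometric morphisms between toposes of monoid actions: factorization systems}, arXiv preprint, March 2022.

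\bibitem{hora}
R.~Hora, \emph{Topoi of automata I: Four topoi of automata and regular languages}, arXiv:2411.06358, 2024.

\bibitem{kechris}
A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{kruml}
D.~Kruml, \emph{On flat covers in varieties}, Comment. Math. Univ. Carolin. \textbf{49} (2008), 19--24.

\bibitem{MR}
M.~Mahmoudi and J.~Renshaw, \emph{On covers of cyclic acts over monoids}, Semigroup Forum \textbf{77} (2008), 325--338.

\bibitem{MP}
M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemporary Mathematics, vol.~104, Amer. Math. Soc., 1989.

\bibitem{morley}
M.~Morley, \emph{Omitting classes of elements}, in: The Theory of Models, North-Holland, 1965, 265--273.

\bibitem{stenstrom}
B.~Stenstr\"om, \emph{Flatness and localization over monoids}, Math. Nachr. \textbf{48} (1971), 315--334.

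\bibitem{SW}
R.~Street and R.~F.~C.~Walters, \emph{The comprehensive factorization of a functor}, Bull. Amer. Math. Soc. \textbf{79} (1973), 936--941.

\end{thebibliography}

\end{document}
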